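\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ti}{\mathbb{T}^\infty}
\newcommand{\Do}{\mathbb{D}_1^\infty}
\newcommand{\Dc}{\overline{\mathbb{D}}^\infty}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Szeg\H{o}'s problem, Nevanlinna functions and Dirichlet series:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
Guo, Ni and Zhou proved that the Szeg\H{o} infimum of a weight on the infinite torus equals its geometric mean
exactly when the weight is $|h|^p$ for a cyclic vector $h$ of $H^p$.
We prove this with Jensen's inequality and one differentiation.
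The argument stays on the torus and uses neither the Smirnov class nor outer functions.
Independently of this, we give short proofs of their generalized Fatou theorem and of their isometric embedding
of the Nevanlinna--Dirichlet class.

\section{Introduction}

This paper has two aims.
The main one is to give an elementary proof of the solution of Szeg\H{o}'s problem in infinitely many variables,
due to Guo, Ni and Zhou \cite[Theorem 3.1]{GNZ}.
The other is to shorten the proofs of the two remaining principal results of their paper,
which concern the Smirnov class and Dirichlet series \cite[Theorems 2.27 and 4.1]{GNZ}.
All three are proved in full, and no result of \cite{GNZ} is used.

We first fix the setting.
Let $\D$ be the open unit disk, $\T$ the unit circle, and $m$ the normalized Haar measure of the countable product $\Ti$.
Integrals without a stated domain are taken over $\Ti$.
Write $\mathcal P_\infty$ for the analytic polynomials in finitely many of the variables, and $\mathcal P_0$ for those
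vanishing at $0$. For $1\le p<\infty$, the Hardy space $H^p(\Ti)$ is the closure of $\mathcal P_\infty$ in $L^p(\Ti)$.
A function $h\in H^p(\Ti)$ is \emph{cyclic} if $\mathcal P_\infty h$ is dense in $H^p(\Ti)$, or equivalently,
if $1$ lies in the closure of $\mathcal P_\infty h$.

Let $1<p<\infty$, and let $K\ge0$ be a weight with $K,\log K\in L^1(\Ti)$. Put
$$S(K)=\inf_{q\in\mathcal P_0}\int|1-q|^pK\,dm,\qquad G(K)=\exp\int\log K\,dm .$$
For weights of one variable, Szeg\H{o}'s theorem \cite{Sze} gives $S(K)=G(K)$.
Helson and Lowdenslager \cite{HL} extended this identity to several variables, with the analytic polynomials
replaced by the trigonometric polynomials whose frequencies lie in a half-space.
The problem for analytic polynomials on $\T^2$ with $p=2$ was studied by Nakazi \cite{Nak}.
In general one has only $G(K)\le S(K)\le\|K\|_1$, and Szeg\H{o}'s problem asks when either bound is attained.

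Section 2 is devoted to this problem, and can be read on its own.
Suppose that $S(K)=G(K)$, and let $f$ be the extremal function.
The difficulty is to show that $1/f\in H^p(\Ti)$.
In \cite{GNZ} this is done by embedding the weighted Hardy space in the Smirnov class $N_*$, extending $f$ to a
holomorphic function on a domain in $\ell^1$, proving that reciprocals of outer functions belong to $N_*$,
and proving that $N_*\cap L^p=H^p$.
We replace all four steps by one observation.
The lower bound $G(K)$ survives when we add to $f$ a multiple of any character with \emph{at least one} positive exponent.
So $f$ is extremal in all these directions as well, and the vanishing of the first variation says precisely that the
Fourier coefficients of $1/f$ vanish outside the positive cone.
Perturbing an extremal function by characters is the method of Helson and Lowdenslager \cite{HL}.
Here it is applied to all the coordinate half-spaces at once.
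Comparisons between half-planes and the quarter-plane are also familiar in the prediction theory of random fields
on $\mathbb Z^2$, see \cite{GMR,Sol}.

In Section 3 we treat the Nevanlinna and Smirnov classes on $\Do=\ell^1\cap\D^\infty$.
The tools are the standard ones \cite{AOS,CG,Ru}, and radial limits are obtained by Rudin's slice argument, as in \cite{GNZ}.
The saving is in the identification of the two Smirnov classes, which we read off from completeness.

In Section 4 we turn to the Nevanlinna class of Dirichlet series introduced by Brevig and Perfekt \cite{BP}.
In \cite{GNZ} its Bohr transform is constructed by two normal family arguments, a factorization of $\ell^1$ sequences,
Schwarz's lemma, and the theorem on monomial expansions from \cite{DMP}.
We estimate the coefficients directly, choosing the radii in Cauchy's inequality according to the multi-index.
This device goes back to Ryan \cite{Ry} and Lempert \cite{Le}, and the form we need is proved below.
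Recently S{\o}vik \cite{Sov} showed that Nevanlinna functions extend to $\ell^2\cap\D^\infty$.
That work takes \cite[Theorems 2.27 and 4.1]{GNZ} as input, and is not needed here.

\section{Szeg\H{o}'s problem on the infinite torus}

In this section $1<p<\infty$, and $K\ge0$ satisfies $K,\log K\in L^1(\Ti)$.
A multi-index $\alpha$ is a finitely supported sequence of integers.
We write $e_\alpha(w)=w^\alpha=\prod_jw_j^{\alpha_j}$ and $\hat h(\alpha)=\int h\bar e_\alpha\,dm$.

Recall that a function $h\in L^p(\Ti)$ belongs to $H^p(\Ti)$ if and only if
\begin{equation}\label{spec}
\int he_\alpha\,dm=0\quad\text{whenever $\alpha$ has a positive entry.}
\end{equation}
Necessity is clear. For sufficiency, take the Fej\'er means
$\sum_{\alpha\in\mathbb Z^n}\prod_{j\le n}(1-|\alpha_j|/n)_+\,\hat h(\alpha)e_\alpha$, which lie in $\mathcal P_\infty$ by (\ref{spec}).
They tend to $h$ in $L^p$, because the Fej\'er operators are contractions that converge to the identity on
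trigonometric polynomials.

Our main goal is the following theorem \cite[Theorem 3.1]{GNZ}.

\begin{thm}\label{szego}
We have $S(K)=G(K)$ if and only if $K=|h|^p$ for some cyclic $h\in H^p(\Ti)$.
\end{thm}

The proof requires two lemmas.
Let $\mathcal C_K$ be the closure of $1+\mathcal P_0$ in $L^p(K\,dm)$.
This is a closed convex set, and $S(K)$ is the infimum of $\int|f|^pK\,dm$ over $f\in\mathcal C_K$.

\begin{lem}\label{jensen}
Let $f\in\mathcal C_K$ and $t\in\mathbb C$, and let $\alpha$ have a positive entry. Then $g=f+te_\alpha$ satisfies
\begin{equation}\label{chain}
\int|g|^pK\,dm\ \ge\ \exp\int\log(|g|^pK)\,dm\ \ge\ G(K).
\end{equation}
In particular, $S(K)\ge G(K)$.
\end{lem}

\begin{proof}
The first inequality is Jensen's inequality for the exponential function.
For the second, let first $f\in1+\mathcal P_0$, and choose $j$ with $\alpha_j>0$.
When the other variables are fixed on $\T$, $g$ is an analytic polynomial in $w_j$.
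Its constant term is $f_0$, the polynomial obtained from $f$ by setting $w_j=0$.
Apply the inequality $\log|u(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|u(e^{i\theta})|\,d\theta$, valid for polynomials $u$ of one variable,
first in $w_j$ and then in each variable of $f_0$. This gives
$$\int\log|g|\,dm\ge\int\log|f_0|\,dm\ge\log|f(0)|=0.$$
Hence $\int\log(\varepsilon+|g|^pK)\,dm\ge\int\log K\,dm$ for every $\varepsilon>0$.
Since $x\mapsto\log(\varepsilon+x)$ is Lipschitz on $[0,\infty)$, the left side is continuous in $g\in L^p(K\,dm)$.
So this inequality holds for all $f\in\mathcal C_K$. Now let $\varepsilon$ decrease to $0$.
\end{proof}

\begin{lem}\label{var}
Let $\mu$ be a probability measure and $g\in L^p(\mu)$.
If $\int|1+tg|^p\,d\mu\ge1$ for all $t\in\mathbb C$, then $\int g\,d\mu=0$.
\end{lem}

\begin{proof}
As a function of real $t$, the integral has a minimum at $0$.
Its derivative there is $p\operatorname{Re}\int g\,d\mu$, since for $|t|\le1$ the difference quotients are dominated by
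$p|g|(1+|g|)^{p-1}$. So this real part vanishes. The same applies to $ig$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{szego}.}
Write $G=G(K)$, and suppose that $S(K)=G$.
Since $L^p(K\,dm)$ is reflexive, there is $f\in\mathcal C_K$ with $\int|f|^pK\,dm=G$.
For $g=f$, both inequalities in (\ref{chain}) are then equalities.
Equality in the first forces $|f|^pK$ to be constant, so $|f|^pK=G$ almost everywhere.
Thus $h=G^{1/p}/f$ satisfies $|h|^p=K$, and in particular $h\in L^p(\Ti)$.

Let $\alpha$ have a positive entry. By Lemma \ref{jensen}, for every $t\in\mathbb C$,
$$\int|1+te_\alpha h|^p\,dm=\frac1G\int|f+tG^{1/p}e_\alpha|^pK\,dm\ge1 .$$
Lemma \ref{var} gives $\int he_\alpha\,dm=0$. Hence $h\in H^p(\Ti)$ by (\ref{spec}).
Finally, take polynomials $f_n\to f$ in $L^p(K\,dm)$.
Then $f_nh\to fh=G^{1/p}$ in $L^p(\Ti)$, so $h$ is cyclic.

Conversely, let $K=|h|^p$ with $h$ cyclic, and put $c=\hat h(0)$.
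Choose polynomials $q_n$ with $q_nh\to1$ in $L^p(\Ti)$.
Integration gives $q_n(0)c\to1$. Hence $c\ne0$, and testing with $q_n/q_n(0)\in1+\mathcal P_0$ yields
$$S(K)\le\lim_{n\to\infty}\frac{\|q_nh\|_p^p}{|q_n(0)|^p}=|c|^p .$$
On the other hand, $h/c$ is a function in $H^p(\Ti)$ with mean $1$, so it belongs to $\mathcal C_1$.
Lemma \ref{jensen}, with the weight $1$ and $t=0$, gives $\int\log|h/c|^p\,dm\ge0$, that is, $|c|^p\le G$.
Therefore $S(K)\le G\le S(K)$. \hfill$\square$

\medskip

Lemma \ref{var} also settles the case of the upper bound \cite[Theorem 3.3]{GNZ}.

\begin{thm}
Let $\|K\|_1=1$. Then $S(K)=1$ if and only if $\hat K(\alpha)=\hat K(-\alpha)=0$ for every $\alpha\ne0$ with nonnegative entries.
\end{thm}

\begin{proof}
If $S(K)=1$, Lemma \ref{var} with $d\mu=K\,dm$ and $g=e_\alpha\in\mathcal P_0$ gives $\hat K(-\alpha)=0$.
As $K$ is real, $\hat K(\alpha)=0$ too.
Conversely, if these coefficients vanish, then $1=\int(1-q)K\,dm\le\|1-q\|_{L^p(K\,dm)}$ for all $q\in\mathcal P_0$,
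with equality for $q=0$.
\end{proof}

\section{Nevanlinna and Smirnov functions}

This section contains the estimates needed for Dirichlet series, followed by the theorem on boundary values.

\subsection{The class $N(\Do)$ and its completeness}

For measurable $g$ on $\Ti$, put $\|g\|_0=\int\log(1+|g|)\,dm$. This quantity is subadditive.
Let $A$ be the uniform closure of $\mathcal P_\infty$ on the compact product $\Dc$.
Sequences are multiplied coordinatewise, and for $0<r<1$ we write $\br=(r,r^2,r^3,\ldots)$.

A function $F$ on the open subset $\Do$ of $\ell^1$ is holomorphic if it is locally bounded and holomorphic on complex lines.
It is then continuous. Put $F_{[r]}(\zeta)=F(\br\zeta)$ for $\zeta\in\Dc$.
Since $\br\Dc$ is compact in $\ell^1$, $F_{[r]}$ is the uniform limit of the functions
$F(r\zeta_1,\ldots,r^n\zeta_n,0,\ldots)$, each of which is holomorphic near $\overline\D^n$. Hence $F_{[r]}\in A$.
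The Nevanlinna class $N(\Do)$ consists of the holomorphic $F$ with
$$\|F\|_N=\sup_{0<r<1}\|F_{[r]}\|_0<\infty .$$

For $\zeta\in\Do$ and $w\in\Ti$, set
$$P_\zeta(w)=\prod_j\frac{1-|\zeta_j|^2}{|w_j-\zeta_j|^2},\qquad
C(\zeta)=\prod_j\frac{1+|\zeta_j|}{1-|\zeta_j|}\le\exp\frac{2\|\zeta\|_1}{1-\|\zeta\|_\infty}.$$
The first product converges uniformly in $w$, and $C(\zeta)^{-1}\le P_\zeta\le C(\zeta)$.

\begin{lem}\label{basic}
Let $F\in A$, $\zeta\in\Do$, $\varepsilon>0$ and $\rho\in[0,1)^\infty$. Then

(1) $\log(\varepsilon+|F(\zeta)|)\le\int P_\zeta\log(\varepsilon+|F|)\,dm$, and in particular $\log(1+|F(\zeta)|)\le C(\zeta)\|F\|_0$;

(2) $\|F(\rho\,\cdot)\|_0\le\|F\|_0$.
\end{lem}

\begin{proof}
Both statements pass to uniform limits, so let $F$ be a polynomial.
Then $\log(\varepsilon+|F|)$ is subharmonic in each of finitely many variables.
In one variable, a subharmonic function is majorized by its Poisson integral, and its circular means increase with the radius.
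Apply these facts to one variable at a time.
\end{proof}

By (2), $\|F_{[r]}\|_0$ increases with $r$ when $F$ is holomorphic on $\Do$, and $\|q\|_N=\|q\|_0$ when $q$ is a polynomial.

\begin{prop}\label{complete}
The space $N(\Do)$ is complete in the metric $\|F_1-F_2\|_N$, and convergence in this metric implies locally uniform convergence.
\end{prop}

\begin{proof}
Applying Lemma \ref{basic}(1) to $F_{[r]}$ and letting $r\to1$, we get $\log(1+|F(\zeta)|)\le C(\zeta)\|F\|_N$.
As $C$ is locally bounded, a Cauchy sequence $(F_n)$ converges locally uniformly to a holomorphic function $F$.
Fatou's lemma gives $\|F-F_n\|_N\le\liminf_k\|F_k-F_n\|_N$, which tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Boundary values}

The Smirnov class $N_*(\Do)$ consists of those $F\in N(\Do)$ for which the functions $\log^+|F_{[r]}|$, $0<r<1$,
are uniformly integrable on $\Ti$.
It is an algebra, because $\log^+|F_1F_2|$ and $\log^+|F_1+F_2|$ are at most $\log2+\log^+|F_1|+\log^+|F_2|$.
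The class $N_*(\Ti)$ is the closure of $\mathcal P_\infty$ with respect to $\|\cdot\|_0$.
For $z\in\overline\D$ and $w\in\Ti$, write $z\star w=(zw_1,z^2w_2,\ldots)$, and for $z\in\D$ put $F_w(z)=F(z\star w)$.
The next theorem combines \cite[Theorems 2.4 and 2.27]{GNZ}.

\begin{thm}\label{fatou}
(1) Let $F\in N(\Do)$. For almost every $w\in\Ti$, the slice $F_w$ lies in the Nevanlinna class $N(\D)$ and the limit
$F^*(w)=\lim_{r\to1}F_{[r]}(w)$ exists. If $F\ne0$, then $\log|F^*|\in L^1(\Ti)$.

(2) The map $F\mapsto F^*$ is an isometric algebra isomorphism of $N_*(\Do)$ onto $N_*(\Ti)$.
Its inverse sends $g$ to the pointwise limit on $\Do$ of any polynomials $q_n$ with $\|q_n-g\|_0\to0$.
\end{thm}

\begin{proof}
(1) We follow \cite[Theorem 3.3.3]{Ru}.
The slice $F_w$ is holomorphic, being the locally uniform limit of $F(zw_1,\ldots,z^nw_n,0,\ldots)$.
Its means $\frac1{2\pi}\int_0^{2\pi}\log(1+|F_w(re^{i\theta})|)\,d\theta$ increase with $r$, and by the invariance of $m$ their integral
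in $w$ is $\|F_{[r]}\|_0$. By monotone convergence, $F_w\in N(\D)$ for almost every $w$.
Functions in $N(\D)$ have finite radial limits almost everywhere, so for such $w$ the limit $F^*(e^{i\theta}\star w)$ exists for almost every $\theta$.
By Fubini's theorem and invariance, $F^*$ exists almost everywhere. Fatou's lemma gives $\|F^*\|_0\le\|F\|_N$.

If $F(\zeta)\ne0$, Lemma \ref{basic}(1) with $\varepsilon\to0$ gives
$$C(\zeta)^{-1}\int\log^-|F_{[r]}|\,dm\le C(\zeta)\|F\|_N-\log|F(\br\zeta)| .$$
The right side stays bounded as $r\to1$, so $\log^-|F^*|$ is integrable by Fatou's lemma.

(2) Let $F\in N_*(\Do)$. The functions $\log(1+|F_{[r]}-F^*|)$ are uniformly integrable and tend to $0$ almost everywhere.
By Vitali's convergence theorem, $\|F_{[r]}-F^*\|_0\to0$.
Hence $\|F^*\|_0=\|F\|_N$, and $F^*\in N_*(\Ti)$ because $F_{[r]}\in A$. The map clearly preserves sums and products.

Now let $q_n$ be polynomials with $\|q_n-g\|_0\to0$.
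By Proposition \ref{complete}, they converge in $N(\Do)$, and pointwise, to some $F$.
Since $(q_n)_{[r]}\to q_n$ uniformly as $r\to1$, for every $n$ we have
$$\limsup_{r\to1}\|F_{[r]}-g\|_0\le\|F-q_n\|_N+\|q_n-g\|_0 .$$
Thus $\|F_{[r]}-g\|_0\to0$, and $F^*=g$.
As $|\log^+x-\log^+y|\le\log(1+|x-y|)$, the map $r\mapsto\log^+|F_{[r]}|$ extends continuously from $[0,1]$ into $L^1(\Ti)$.
The range of the extension is compact, hence uniformly integrable, so $F\in N_*(\Do)$.
\end{proof}

\section{The Bohr transform of Nevanlinna Dirichlet series}

This section uses only Subsection 3.1.
Let $p_j$ be the $j$-th prime, write $\bp^{-s}=(p_j^{-s})_{j\ge1}$, and define $\alpha(n)$ by $n=\prod_jp_j^{\alpha(n)_j}$.
The Bohr transform \cite{Bo} of $f(s)=\sum a_nn^{-s}$ is the formal series $\mathcal Bf=\sum a_n\zeta^{\alpha(n)}$.
The class $\mathcal N_u$ consists of the Dirichlet series $f$ that converge uniformly on $\operatorname{Re}s\ge\sigma$ for every $\sigma>0$ and satisfy
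$$\|f\|_{\mathcal N}=\limsup_{\sigma\to0^+}\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\log(1+|f(\sigma+it)|)\,dt<\infty .$$
Its completion with respect to $\|\cdot\|_{\mathcal N}$ is the Nevanlinna--Dirichlet class $\mathcal N$.
We prove the following result \cite[Theorem 4.1]{GNZ}.

\begin{thm}\label{bohr}
If $f\in\mathcal N_u$, then $\mathcal Bf$ converges absolutely on $\Do$, its sum belongs to $N(\Do)$, and $\|\mathcal Bf\|_N=\|f\|_{\mathcal N}$.
Consequently, $\mathcal B$ extends to an isometry of $\mathcal N$ into $N(\Do)$.
\end{thm}

We begin with the classical passage to the torus.
By the Kronecker--Weyl theorem, the mean value of $t\mapsto u(\bp^{-it})$ equals $\int u\,dm$ for every $u\in C(\Ti)$.
(It suffices to check this on characters, where it follows from unique factorization.)
In particular the points $\bp^{-it}$ are dense in $\Ti$, and the maximum principle gives
$\sup_{\Dc}|\mathcal BQ|=\sup_t|Q(it)|$ for Dirichlet polynomials $Q$.
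So for $f\in\mathcal N_u$ and $\sigma>0$, the series
$$F_\sigma(\zeta)=\sum_{n=1}^\infty a_nn^{-\sigma}\zeta^{\alpha(n)}$$
converges uniformly on $\Dc$ to a function in $A$, and the mean value of $\log(1+|f(\sigma+it)|)$ is $\|F_\sigma\|_0$.
Since $F_{\sigma+\tau}=F_\sigma(\bp^{-\tau}\,\cdot)$ for $\tau>0$, Lemma \ref{basic}(2) shows that
\begin{equation}\label{sup}
\|f\|_{\mathcal N}=\sup_{\sigma>0}\|F_\sigma\|_0 .
\end{equation}
Convergence of $\mathcal Bf$ will come from the next lemma, in which multi-indices have nonnegative entries and $|\alpha|=\sum_j\alpha_j$.

\begin{lem}\label{coef}
Suppose that $M\ge0$, and that $|c_\alpha|\rho^\alpha\le e^{MC(\rho)}$ for all $\alpha$ and all $\rho\in\Do$ with nonnegative entries.
Then $\sum_\alpha|c_\alpha\zeta^\alpha|<\infty$ for every $\zeta\in\Do$.
\end{lem}

\begin{proof}
Put $x=(|\zeta_j|)_j$, and choose $\lambda>1$ and $\delta>0$ with $\lambda\|x\|_\infty+\delta<1$.
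For $|\alpha|=d\ge1$, take $\rho=\lambda x+\delta\alpha/d$.
Then $\|\rho\|_\infty\le\lambda\|x\|_\infty+\delta$ and $\|\rho\|_1=\lambda\|x\|_1+\delta$, so $e^{MC(\rho)}\le B$ with $B$ independent of $\alpha$. Hence
$$|c_\alpha|x^\alpha\le B\lambda^{-d}\prod_{j:\,\alpha_j>0}\Big(\frac{\lambda x_j}{\rho_j}\Big)^{\alpha_j}.$$
The $j$-th factor is at most $1$.
It is also at most $(d\lambda x_j/\delta)^{\alpha_j}/\alpha_j!$, because $\rho_j\ge\delta\alpha_j/d$ and $\alpha_j^{\alpha_j}\ge\alpha_j!$.
Choose $k$ such that $\eta=\lambda\delta^{-1}\sum_{j>k}x_j<\log\lambda$, and use the first bound for $j\le k$ and the second for $j>k$.
There are at most $(d+1)^k$ choices of $(\alpha_1,\ldots,\alpha_k)$, and each remaining $\alpha_j$ contributes at most an exponential series. Thus
$$\sum_{|\alpha|=d}|c_\alpha|x^\alpha\le B(d+1)^k(e^\eta/\lambda)^d,$$
which is summable over $d$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{bohr}.}
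Put $M=\|f\|_{\mathcal N}$. By (\ref{sup}) and Lemma \ref{basic}(1), $|F_\sigma(\zeta)|\le e^{MC(\zeta)}$ on $\Do$.
For $\rho\in\Do$ with nonnegative entries, it follows that
$$|a_n|n^{-\sigma}\rho^{\alpha(n)}=\Big|\int F_\sigma(\rho w)\,\bar w^{\alpha(n)}\,dm(w)\Big|\le e^{MC(\rho)} .$$
Let $\sigma\to0$. By Lemma \ref{coef}, $\mathcal Bf$ converges absolutely on $\Do$. Call its sum $F$.
By dominated convergence $F_\sigma\to F$ pointwise on $\Do$, so $|F|\le e^{MC}$ and $F$ is locally bounded.
Let $\zeta\in\Do$ and $\xi\in\ell^1$, and let $\varepsilon>0$ be small.
For $|z|\le\varepsilon$, the series for $F(\zeta+z\xi)$ is dominated termwise by the series at $(|\zeta_j|+\varepsilon|\xi_j|)_j\in\Do$,
so it is holomorphic in $z$. Hence $F$ is holomorphic on $\Do$.

To compare the norms, observe that $F_\sigma(\br w)=F_{[r]}(\bp^{-\sigma}w)$ on $\Ti$.
Let $I(r,\sigma)$ be the value of $\|\cdot\|_0$ on this function.
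By Lemma \ref{basic}(2), $I(r,\sigma)$ is at most $\|F_\sigma\|_0$ and at most $\|F_{[r]}\|_0$.
As $F_\sigma$ and $F_{[r]}$ are continuous on $\Dc$, it tends to the first bound as $r\to1$, and to the second as $\sigma\to0$. Therefore
$$\|F\|_N=\sup_r\|F_{[r]}\|_0=\sup_{r,\sigma}I(r,\sigma)=\sup_\sigma\|F_\sigma\|_0=\|f\|_{\mathcal N}.$$
Since $\mathcal B$ is linear and $N(\Do)$ is complete by Proposition \ref{complete}, $\mathcal B$ extends isometrically to $\mathcal N$.
\hfill$\square$

\end{document}
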